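\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\R{{\mathbb R}}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\del{\partial}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\snabla{{\slash\!\!\!\nabla}}
\def\calB{{\mathcal B}}
\def\calM{{\mathcal M}}
\def\calT{{\mathcal T}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of decay on Schwarzschild]{A short proof of pointwise decay for linear waves on a Schwarzschild background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Donninger, Schlag, and Soffer that scalar waves on a Schwarzschild black hole decay like $t^{-3}$ in weighted $L^2$ and $L^\infty$ norms, with no symmetry imposed on the data. The weights and the number of angular derivatives in the pointwise estimate are improved. The theorem is reduced to a single bound on the fundamental solution of the Regge--Wheeler equation, which is proved for all angular momenta at once by deforming a contour. One Morawetz identity on a finite interval controls the Green function at all energies, including zero and the top of the potential barrier. No WKB analysis, special functions, propagation estimates, or earlier decay results are used.
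\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Price~\cite{Price} predicted that scalar perturbations of a Schwarzschild black hole decay locally like $t^{-3}$. For data without symmetry this was proved by Tataru~\cite{Tat} and by Donninger, Schlag, and Soffer~\cite{DSS2}. For later proofs, extensions, and precise asymptotics see \cite{MTT}, \cite{AAG}, \cite{Hintz}, \cite{MZ}, and for background see the survey~\cite{Schlag}. The purpose of this paper is to derive the main theorem of~\cite{DSS2} by elementary means.

Let $M>0$ be the mass, $F=1-\frac{2M}{r}$, and let $x=r+2M\log(\frac{r}{2M}-1)$ be the tortoise coordinate on $r>2M$. A function $\psi/r$ is a scalar wave on the exterior region exactly when
\begin{equation}\label{eq:wave}
-\del_t^2\psi+\del_x^2\psi-\frac Fr\frac{dF}{dr}\psi+\frac F{r^2}\Delta_{S^2}\psi=0 .
\end{equation}
We write $\la x\ra=(1+x^2)^{1/2}$, $\snabla^s=(1-\Delta_{S^2})^{s/2}$, and $L^p=L^p(\R_x\times S^2)$.

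\begin{thm}\label{thm:main}
Let $\psi$ solve \eqref{eq:wave} with $(\psi,\del_t\psi)|_{t=0}=(\psi_0,\psi_1)$, and let $\eps>0$. Then
\begin{align}
\|\la x\ra^{-\frac92-\eps}\psi(t)\|_{L^2}&\les\la t\ra^{-3}\|\la x\ra^{\frac92+\eps}(\snabla^5\del_x\psi_0,\snabla^5\psi_0,\snabla^4\psi_1)\|_{L^2},\label{eq:L2}\\
\|\la x\ra^{-4}\psi(t)\|_{L^\infty}&\les\la t\ra^{-3}\|\la x\ra^{4}(\snabla^{10}\del_x\psi_0,\snabla^{10}\psi_0,\snabla^9\psi_1)\|_{L^1}.\label{eq:Linfty}
\end{align}
Moreover, the weight exponents $\frac92+\eps$ and $4$ may be lowered to $4+\eps$ and $\frac72$, respectively, and the orders $(10,10,9)$ in \eqref{eq:Linfty} may be replaced by $(\sigma+1,\sigma+1,\sigma)$ for any $\sigma>6$.
\end{thm}

The estimates \eqref{eq:L2} and \eqref{eq:Linfty}, together with the range $\sigma>8$, constitute Theorem~1.1 of~\cite{DSS2}. The proof there treats bounded angular momenta by means of~\cite{DS} and~\cite{DSS1}. For large angular momenta it combines the uniform WKB theory of \cite{CSST} and~\cite{CDST}, a Mourre estimate, a semiclassical version of the propagation estimates of~\cite{HSS}, and a further WKB construction at large energies. None of these results is needed here. The other proofs mentioned above reach further in several directions, for instance to Kerr spacetimes or to the leading term of the tail. They build on local energy decay or on microlocal resolvent estimates, and are formulated for data with more regularity in~$x$. We do not consider the faster rates for higher harmonics and higher spin which are given in~\cite{DSS2} as extensions of the main theorem.

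\subsection{Strategy of proof of Theorem~\ref{thm:main}}

Fix an angular momentum $\ell$, put $k=\ell+1$, and consider the fundamental solution between two points of $(-R,R)$. We write it as an integral of the Green function $G$ over frequencies $\lambda$, and move the contour into the region
\[
|\Im\lambda|\les k^{-1}\min(\Re\lambda,R^{-1}).
\]
This region is thin enough for $G$ to be controlled by a Morawetz identity on the real $x$-axis. The width turns out to be sufficient for two reasons.

First, near $\lambda=0$ the function $G$ is well approximated by the static Green function times an outgoing phase. As $G$ is symmetric, the error can be made quadratic in the residual, and is then $O(kR^3|\lambda|^2)$. Integration along a ray of slope $\simeq k^{-1}$ turns this into $k^4R^3t^{-3}$. No expansion of the Jost solutions at zero energy is required.

Second, the rest of the contour contributes a power of $kR$ times $e^{-ct/(2kR)}$. This is negligible once $t\ge(kR)^{13/12}$, and before that time the energy identity suffices. In particular, the size of the polynomial losses in the bound for $G$ at the trapped energy does not matter.

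The individual tools have a history. The multiplier of Section~\ref{sec:mor} goes back to Morawetz and Ludwig~\cite{ML}. Its use on a bounded domain with the exact outgoing boundary condition is standard for the Helmholtz equation, see \cite{CM}, \cite{GPS}. Multipliers centered at the maximum of the Regge--Wheeler potential appear in~\cite{BS}, and the appeal to the uncertainty principle at that maximum is taken from~\cite[Lemma~3.1]{DSS2}. Continuation in $\lambda$ by means of complex values of~$x$ is due in this setting to \cite{BM} and~\cite{SZ}. Contours were deformed uniformly in $\ell$ for de Sitter--Schwarzschild in~\cite{BH}, and a much wider pole-free region at low energies and large $\ell$ has been obtained microlocally by Stucker~\cite{Stu}. Perturbing off zero energy after removing the outgoing oscillation is the point of view of \cite{Vasy} and~\cite{Hintz}, see also~\cite{Tat}. The quadratic error is that of the variational principles of scattering theory~\cite{Kohn}. What this paper contributes is the combination of these tools into one argument which covers every~$\ell$.

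\subsection{Angular momentum decomposition}\label{subsec:decomp}

By scaling we may take $2M=1$. On spherical harmonics of degree $\ell\ge0$, equation \eqref{eq:wave} becomes
\begin{equation}\label{eq:RW}
\del_t^2\phi+H\phi=0,\qquad H=-\del_x^2+V,\qquad V=F\Big(\frac{L}{r^2}+\frac1{r^3}\Big),
\end{equation}
where $L=\ell(\ell+1)$. We recall the classical Riemann function, which is constructed by Picard iteration, see~\cite[Chapter~V]{CH}. For each $y$ there is a unique smooth solution $K(\cdot,\cdot,y)$ of \eqref{eq:RW} on the cone $t\ge|x-y|$ which equals $\frac12$ on the boundary of the cone. It is jointly continuous in $(t,x,y)$ on that set. Extended by zero, $K(t,x,y)$ is the real symmetric kernel of
\[
S(t)=\frac{\sin(t\sqrt H)}{\sqrt H},\qquad t\ge0 .
\]
Theorem~\ref{thm:main} will follow from the next bound.

\begin{thm}\label{thm:kernel}
For all $\ell\ge0$, $t\ge0$, and $x,y\in\R$,
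\[
|K(t,x,y)|\les(\ell+1)^4\,(\la x\ra+\la y\ra)^{\frac72}\,\la t\ra^{-3}.
\]
\end{thm}

We record the properties of $V$ which will be used. The polynomial $Lr(2r-3)+3r-4$ has a root $r_\ell\in[\frac43,\frac32]$, and with $'=d/dx$ one has
\[
-\frac{V'}{V}=\frac{Lr(2r-3)+3r-4}{r^2(Lr+1)}=\frac{r-r_\ell}{r^2}\cdot\frac{L(2r+2r_\ell-3)+3}{Lr+1}.
\]
The last factor is $\simeq1$. We translate $x$ so that $r=r_\ell$ corresponds to $x=0$. The shift is bounded in $\ell$ and so does not affect Theorem~\ref{thm:kernel}. With $k=\ell+1$ we then have
\begin{equation}\label{eq:V1}
-xV'(x)\gtrsim x^2\la x\ra^{-2}V(x)\qquad(x\in\R),
\end{equation}
and, directly from \eqref{eq:RW},
\begin{equation}\label{eq:V2}
V(x)\simeq\begin{cases}k^2e^{x},&x\le2,\\ k^2x^{-2},&x\ge1,\ \ell\ge1,\\ x^{-3},&x\ge1,\ \ell=0.\end{cases}
\end{equation}
In particular $V\les k^2\la x\ra^{-2}$. Since $V\gtrsim1$ on $[-1,1]$, the energy norm controls point values:
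\begin{equation}\label{eq:point}
|u(x)|^2\les\la x\ra\|u\|_E^2,\qquad \|u\|_E^2:=\int_\R\big(|u'|^2+V|u|^2\big).
\end{equation}

Finally, $V$ extends holomorphically to two half-planes $\pm\Re z>x_*$, with $x_*$ independent of $\ell$, and there
\begin{equation}\label{eq:V3}
|V(z)|\les V(\Re z).
\end{equation}
It is enough to check this before the translation. If $\Re z$ is large, then $r\mapsto z-\log(r-1)$ is a contraction of the disk $|r-z|\le|z|/2$, so $r(z)$ is holomorphic and $|r(z)|\simeq|z|$. If $-\Re z$ is large, then $(r-1)e^{r-1}=e^{z-1}$ shows that $r-1$ is a holomorphic function of $e^z$ of size $O(e^{\Re z})$.

\subsection{Notations}
We write $a\les b$ or $a=O(b)$ if $|a|\le Cb$, and $a\simeq b$ if $a\les b\les a$. The constant $C$ may depend on $M$ and on the exponents in Theorem~\ref{thm:main}. It never depends on $\ell$, $\lambda$, $t$, $x$, $y$, or on the parameters $R,X,T$ introduced below. Throughout, $k=\ell+1$ and $\lambda=\alpha+i\beta$ with $\alpha,\beta$ real.

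\section{The Jost solutions and the Green function}\label{sec:jost}

For $\beta>0$ let $G(x,y;\lambda)$ be the kernel of $(H-\lambda^2)^{-1}$. In this section we continue it across the positive real axis.

\subsection{The outgoing boundary condition}

Beyond the turning points, the logarithmic derivatives of the Jost solutions are given by a contraction.

\begin{lemma}\label{lem:jost}
There is a constant $C_0\ge2$ with the following property. For $\lambda\ne0$ with $|\arg\lambda|<\frac\pi3$ there are nonzero solutions $f_\pm$ of $Hf=\lambda^2f$, which can locally be normalized to be holomorphic in $\lambda$, and which decay exponentially at $\pm\infty$ if $\beta>0$. For every $X\ge C_0(1+k/|\lambda|)$ they satisfy $\calB_\pm f_\pm=0$, where
\[
\calB_\pm u:=\pm u'(\pm X)-(i\lambda+n_\pm)u(\pm X)
\]
and the numbers $n_\pm=n_\pm(X,\lambda)$ obey
\begin{equation}\label{eq:n}
|n_\pm|\les\frac{V(\pm X)}{|\lambda|},\qquad 3X|n_\pm|^2+|n_\pm|\le XV(\pm X).
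\end{equation}
\end{lemma}

\begin{proof}
We construct $f_+$; for $f_-$ replace $V(z)$ by $V(-z)$. The function $\exp\int(i\lambda+n)$ solves the equation if $n'+2i\lambda n=V-n^2$. An integration by parts shows that this holds for any fixed point of
\[
(\calT n)(z)=i\int_0^\infty e^{-2\lambda s}(n^2-V)(z+is)\,ds .
\]
We let $\calT$ act on the bounded continuous functions on $\Re z\ge X$ which are holomorphic in the interior, with the supremum norm. By \eqref{eq:V3} and the monotonicity of $V$,
\[
\|V\|\les V(X)\les k^2X^{-2}\le C_0^{-2}|\lambda|^2 ,
\]
so $\|V\|\le|\lambda|^2/8$ if $C_0$ is large. Since $2\alpha\ge|\lambda|$, we have $\|\calT n\|\le(\|n\|^2+\|V\|)/|\lambda|$. Thus $\calT$ maps the ball $\|n\|\le|\lambda|/4$ to itself, with Lipschitz constant at most $\frac12$, and its fixed point satisfies $\|n\|\le2\|V\|/|\lambda|$. As $n=\lim_j\calT^j0$, the fixed point is holomorphic in $\lambda$ and does not depend on~$X$.

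Put $f_+=\exp\int(i\lambda+n)$ for large real arguments, extend it to $\R$ as a solution, and let $n_+=n(X)$. The first bound in \eqref{eq:n} follows. It shows that $n(X)\to0$ as $X\to\infty$, so $f_+$ decays exponentially if $\beta>0$. It also gives
\[
\frac{3X|n_+|^2+|n_+|}{XV(X)}\les\frac{V(X)}{|\lambda|^2}+\frac1{|\lambda|X}\les C_0^{-1},
\]
which is the second bound if $C_0$ is large.
\end{proof}

Consequently, in this sector and for $\beta>0$,
\begin{equation}\label{eq:G}
G(x,y;\lambda)=\frac{f_+(\max(x,y))\,f_-(\min(x,y))}{f_+f_-'-f_+'f_-}.
\end{equation}
The right-hand side is meromorphic in the whole sector, and we use it to define $G$ there.

\subsection{A region without poles}

Let $R\ge2$, and let $c>0$ be a small absolute constant. Define
\[
\Omega=\Big\{\lambda=\alpha+i\beta:\ \alpha>0,\ |\beta|\le\frac ck\min\Big(\alpha,\frac1R\Big)\Big\}.
\]
For $\lambda\in\Omega$ we fix, for the rest of the paper,
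\[
X=C_0\Big(R+\frac k{|\lambda|}\Big),\qquad I=[-X,X],\qquad m=\min(|\lambda|,k).
\]
It is immediate from these definitions that $\alpha\simeq|\lambda|$, $X\ge2R$, and
\begin{equation}\label{eq:X}
|\beta|X(1+m)\le4C_0c,\qquad 1\le Xm\le C_0(k+Rm).
\end{equation}
In particular $|\lambda|X\ge1$ and $e^{|\beta|X}\les1$. The following is our only resolvent estimate. We denote the variable in $I$ by $z$.

\begin{prop}\label{prop:mor}
If $c$ is small enough, then for all $\lambda\in\Omega$ and $u\in H^2(I)$,
\begin{multline*}
\|u'\|_2+\|\la z\ra^{-1}u\|_2+k^{-\frac12}|\lambda|\,\|u\|_2+X^{-\frac12}\|u\|_\infty\\
\les(k+Rm)\,\|\la z\ra(H-\lambda^2)u\|_2+X^{\frac12}\big(|\calB_+u|+|\calB_-u|\big),
\end{multline*}
where all norms are taken over $I$.
\end{prop}

The proof is an integration by parts, which is carried out in Section~\ref{sec:mor}. From now on $c$ is fixed accordingly.

\begin{cor}\label{cor:G}
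$G$ has no poles in $\Omega$. For $\lambda\in\Omega$ and $|y|<R$, the function $G_y=G(\cdot,y;\lambda)$ satisfies $(H-\lambda^2)G_y=\delta_y$ and $\calB_\pm G_y=0$.
\end{cor}

\begin{proof}
If the denominator in \eqref{eq:G} vanished, then $f_+$ would satisfy both boundary conditions. By Proposition~\ref{prop:mor} it would vanish on $I$, which is impossible. The rest follows from \eqref{eq:G}.
\end{proof}

\section{Low lying energies}\label{sec:low}

\subsection{The static Green function}

By \eqref{eq:point}, the real functions of finite energy norm form a Hilbert space on which evaluation at $y$ is continuous. Let $\gamma_y$ be the element representing this functional, so that $H\gamma_y=\delta_y$. The exponent $3$ in the next lemma is the source of the decay rate.

\begin{lemma}\label{lem:static}
Let $|y|<R$. Then $0\le\gamma_y\les R$ and $|\gamma_y'|\le1$ on $\R$, and
\[
V(z)\gamma_y(z)\les R^2|z|^{-3},\qquad|\gamma_y'(z)|\les R^2z^{-2}\qquad\text{for }|z|\ge2R .
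\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_y$. We have $\gamma(y)=\|\gamma\|_E^2\les R$ by \eqref{eq:point}. The function $\gamma/\gamma(y)$ is the unique minimizer of $\|u\|_E$ subject to $u(y)=1$. Truncating its values to $[0,1]$ does not increase the norm, so $0\le\gamma\le\gamma(y)$. Thus $\gamma$ is bounded and convex on each side of~$y$. It follows that $\gamma$ decreases away from $y$, that $\gamma'(\pm\infty)=0$, and that
\[
\int_\R V\gamma=1,\qquad|\gamma'|\le1 .
\]
We claim that
\begin{equation}\label{eq:cubic}
|z|^3\,V(z)\gamma(z)\les|w|^3\,V(w)\gamma(w)\qquad\text{if }R\le|w|\le|z|,\ zw>0 .
\end{equation}
If $z<0$, or if $\ell=0$, this follows from \eqref{eq:V2} and the monotonicity of $\gamma$. In the remaining case it suffices, again by \eqref{eq:V2}, to show that $r\gamma$ is nonincreasing to the right of~$y$. Since $L\ge2$, we have $(1/r)''=F(2r^{-3}-3r^{-4})\le V/r$. Hence
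\[
r^{-2}(r\gamma)'=\gamma'/r-\gamma\,(1/r)'
\]
is nondecreasing there. It tends to $0$ at $+\infty$, so it is nonpositive. This proves \eqref{eq:cubic}.

Averaging \eqref{eq:cubic} over $R\le|w|\le2R$ and using $\int V\gamma=1$ gives the bound on $V\gamma=\gamma''$. Integrating that bound from $\pm\infty$ gives the one on $\gamma'$.
\end{proof}

\subsection{Approximation by an entire function}

The parameter $T$ below will be a fixed fraction of the time.

\begin{prop}\label{prop:low}
Let $|x|,|y|<R$ and $T>0$. There is an entire function $\Phi(\lambda)$, real on the imaginary axis, such that for $|\lambda|\le2/R$
\begin{align}
|\Phi(\lambda)|&\les R\,e^{2T|\beta|},\label{eq:Phi}\\
|G(x,y;\lambda)-\Phi(\lambda)|&\les R^3\Big(k|\lambda|^2+\frac{|\lambda|}T\Big)e^{2T|\beta|}\qquad\text{if }\lambda\in\Omega.\label{eq:low}
\end{align}
\end{prop}

\begin{proof}
Choose a smooth even function $\vphi$ with $\vphi=0$ on $[-R,R]$, $\vphi'=1$ on $[2R,\infty)$, $|\vphi'|\le1$, and $|\vphi''|\les R^{-1}$. Set $v_y=e^{i\lambda\vphi}\gamma_y$. Then $(H-\lambda^2)v_y=\delta_y+\rho_y$ with
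\[
\rho_y=-e^{i\lambda\vphi}\big(2i\lambda\vphi'\gamma_y'+i\lambda\vphi''\gamma_y+\lambda^2(1-\vphi'^2)\gamma_y\big).
\]
The last two terms vanish for $|z|\ge2R$. For $|\lambda|\le2/R$, Lemma~\ref{lem:static} therefore gives
\begin{equation}\label{eq:rho}
|v_y(z)|\les R\,e^{|\beta||z|},\qquad|\rho_y(z)|\les\frac{|\lambda|R^2}{(R+|z|)^2}\,e^{|\beta||z|}.
\end{equation}
The same holds with $x$ in place of $y$. Define
\[
\Phi(\lambda)=\gamma_y(x)-\int_{-T}^Tv_x\rho_y\,dz .
\]
This function is entire and real on the imaginary axis, and \eqref{eq:rho} implies \eqref{eq:Phi}.

Now let $\lambda\in\Omega$ with $|\lambda|\le2/R$. By \eqref{eq:n}, Lemma~\ref{lem:static}, and $|\lambda|X\ge1$, the numbers
\[
g_\pm:=\calB_\pm v_y=\big[e^{i\lambda\vphi}(\pm\gamma_y'-n_\pm\gamma_y)\big](\pm X)
\]
satisfy $|g_\pm|\les R^2X^{-2}$. Together with \eqref{eq:rho} and $X\ge R$ this yields
\begin{equation}\label{eq:res}
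\|\la z\ra\rho_y\|_{L^2(I)}+X^{\frac12}|g_\pm|\les|\lambda|R^{\frac32}.
\end{equation}
The error $u_y=v_y-G_y$ lies in $H^2(I)$ and satisfies $(H-\lambda^2)u_y=\rho_y$ and $\calB_\pm u_y=g_\pm$. As $Rm\le2$, Proposition~\ref{prop:mor} applies with constant $\les k$. Applied to the corresponding function $u_x=v_x-G_x$, it gives
\begin{equation}\label{eq:ux}
\|\la z\ra^{-1}u_x\|_{L^2(I)}+X^{-\frac12}\|u_x\|_{L^\infty(I)}\les k|\lambda|R^{\frac32}.
\end{equation}
Green's identity for $G_x$ and $u_y$ on $I$ reads
\[
u_y(x)=\int_IG_x\rho_y\,dz+\sum_\pm G_x(\pm X)g_\pm .
\]
We insert $G_x=v_x-u_x$ and use $v_y(x)=\gamma_y(x)$ to obtain
\[
G(x,y;\lambda)=\gamma_y(x)-\int_Iv_x\rho_y\,dz-\sum_\pm v_x(\pm X)g_\pm+\int_Iu_x\rho_y\,dz+\sum_\pm u_x(\pm X)g_\pm .
\]
The last two terms are $O(kR^3|\lambda|^2)$ by \eqref{eq:res} and \eqref{eq:ux}. The third term is $O(R^3X^{-2})=O(R^3|\lambda|^2)$. The first two terms differ from $\Phi$ by an integral over the set where $|z|$ lies between $X$ and $T$. By \eqref{eq:rho} and $e^{|\beta|X}\les1$, that integral is
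\[
\les|\lambda|R^3\big(X^{-1}+T^{-1}\big)e^{2T|\beta|}.
\]
Since $X^{-1}\le|\lambda|$, this proves \eqref{eq:low}.
\end{proof}

We shall let a contour pass through the origin. This is justified by the following remark.

\begin{cor}\label{cor:bdd}
For fixed $\ell$, $R$, and $|x|,|y|<R$, the function $G(x,y;\lambda)$ is bounded as $\lambda\to0$ within $\Omega\cup\{\alpha\ge0,\ \beta>0\}$.
\end{cor}

\begin{proof}
In $\Omega$ this follows from Proposition~\ref{prop:low}. If $\beta>0$, then $u=G(\cdot,y;\lambda)$ satisfies $\|u\|_E^2-\lambda^2\|u\|_2^2=\overline{u(y)}$. Multiplying by $\bar\lambda$ and taking imaginary parts gives $\beta\|u\|_E^2\le|\lambda||u(y)|$. By \eqref{eq:point} we conclude that $|u(x)|\les R|\lambda|/\beta$. This is bounded for small $\lambda\notin\Omega$ in the quadrant.
\end{proof}

\section{Intermediate and large energies}\label{sec:high}

Away from zero we compare $G$ with the free Green function. The top of the barrier needs no separate treatment.

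\begin{lemma}\label{lem:high}
For $\lambda\in\Omega$ and $|x|,|y|<R$,
\[
\Big|G(x,y;\lambda)-\frac i{2\lambda}e^{i\lambda|x-y|}\Big|\les k^{\frac72}R\,|\lambda|^{-\frac32}.
\]
\end{lemma}

\begin{proof}
Let $v(z)=\frac i{2\lambda}e^{i\lambda|z-y|}$, so that $|v|\les|\lambda|^{-1}$ on $I$. Then $u=G_y-v\in H^2(I)$ satisfies
\[
(H-\lambda^2)u=-Vv,\qquad\calB_\pm u=n_\pm v(\pm X).
\]
We have $\|\la z\ra V\|_2\les k^2$, and $|n_\pm|\le V(\pm X)^{1/2}\les k/X$ by \eqref{eq:n}. Since $k+Rm\les kR$, Proposition~\ref{prop:mor} gives
\[
\|u'\|_2+|\lambda|\|u\|_2\les k^{\frac72}R\,|\lambda|^{-1}.
\]
As $I$ has length at least $|\lambda|^{-1}$, we have $\|u\|_\infty\les|\lambda|^{-1/2}(\|u'\|_2+|\lambda|\|u\|_2)$, and the lemma follows.
\end{proof}

\section{The proof of Theorems~\ref{thm:main} and~\ref{thm:kernel}}\label{sec:proof}

\subsection{Early times}

\begin{lemma}\label{lem:early}
For all $t\ge0$ and $x,y\in\R$ one has $|K(t,x,y)|\les k^{\frac12}\la y\ra^{\frac14}$.
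\end{lemma}

\begin{proof}
Since $\|S(t)g\|_E\le\|g\|_2$, the bound \eqref{eq:point} gives $|S(t)g(y)|\les\la y\ra^{1/2}\|g\|_2$. By duality and the symmetry of $K$,
\[
\int_{y-t}^{y+t}K^2\,dx\les\la y\ra .
\]
Next, $K$ is constant on the boundary of the cone, so $K_t\pm K_x=0$ at $x=y\pm t$. The energy identity therefore reads
\[
\frac d{dt}\int_{y-t}^{y+t}\big(K_t^2+K_x^2+VK^2\big)\,dx=\frac14\big(V(y+t)+V(y-t)\big),
\]
and hence $\int_{y-t}^{y+t}K_x^2\,dx\le\frac14\int_\R V\les k^2$. Inside the cone we conclude that $K^2\le\frac14+2\int_{y-t}^{y+t}|KK_x|\,dx\les k\la y\ra^{1/2}$.
\end{proof}

\subsection{Late times}

\begin{prop}\label{prop:late}
Let $R=2+|x|+|y|$. For $t\ge2R$,
\[
|K(t,x,y)|\les k^4R^3t^{-3}+(kR)^4e^{-ct/(2kR)}.
\]
\end{prop}

\begin{proof}
We suppress $x$ and $y$. By the spectral theorem and Lemma~\ref{lem:early},
\[
G(\lambda)=\int_0^\infty e^{i\lambda t}K(t)\,dt\qquad(\beta>0).
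\]
In particular $G(-\bar\lambda)=\overline{G(\lambda)}$. Put $\beta_0=c/(kR)$. Since $K$ is bounded, and smooth for $t>|x-y|$, Fourier inversion gives
\[
K(t)=\frac1\pi\Re\int_{i\beta_0}^{i\beta_0+\infty}e^{-i\lambda t}G(\lambda)\,d\lambda
\]
as an improper integral. Let $\lambda_0=R^{-1}-i\beta_0$. The lower boundary of $\Omega$ consists of
\[
\Gamma_1=(0,\lambda_0],\qquad\Gamma_2=\lambda_0+[0,\infty).
\]
We deform the contour to the segment from $i\beta_0$ to $0$, followed by $\Gamma_1$ and $\Gamma_2$. This is allowed because $G$ has no poles in between (Corollary~\ref{cor:G}), is bounded near $0$ (Corollary~\ref{cor:bdd}), and tends to zero as $\alpha\to\infty$ in $\Omega$ (Lemma~\ref{lem:high}). The integrand is real on the imaginary axis, so the first segment does not contribute to the real part.

On $\Gamma_2$ we have $|e^{-i\lambda t}|=e^{-\beta_0t}$ and $|\lambda|\ge R^{-1}$. The error term in Lemma~\ref{lem:high} thus contributes $O(k^{7/2}R^{3/2}e^{-\beta_0t})$. For the free term, let $\tau=t-|x-y|\ge t/2\ge R$. One integration by parts gives
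\[
\Big|\int_{\Gamma_2}e^{-i\lambda\tau}\,\frac{d\lambda}\lambda\Big|\les\frac R\tau\,e^{-\beta_0\tau}\le e^{-\beta_0t/2}.
\]

On $\Gamma_1$ we use Proposition~\ref{prop:low} with $T=t/4$. Writing $\lambda=(1-ic/k)s$ with $0<s\le R^{-1}$, we obtain
\[
\Big|\int_{\Gamma_1}e^{-i\lambda t}(G-\Phi)\,d\lambda\Big|\les R^3\int_0^\infty\Big(ks^2+\frac st\Big)e^{-cst/(2k)}\,ds\les k^4R^3t^{-3}.
\]
Finally, in the integral of the entire function $e^{-i\lambda t}\Phi$ we replace $\Gamma_1$ by the segments from $0$ to $-i\beta_0$ and from $-i\beta_0$ to $\lambda_0$. The first does not contribute to the real part. The second has length $R^{-1}$, and contributes $O(e^{-\beta_0t/2})$ by \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $R=2+|x|+|y|\simeq\la x\ra+\la y\ra$. If $t\le2(kR)^{13/12}$, then Lemma~\ref{lem:early} gives
\[
\la t\ra^3|K|\les(kR)^{\frac{13}4}k^{\frac12}R^{\frac14}\le k^4R^{\frac72}.
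\]
Otherwise Proposition~\ref{prop:late} applies, and $kR\le t^{12/13}$. The second term in that proposition is then at most $t^4\exp(-\frac c2t^{1/13})\les t^{-3}$.
\end{proof}

\subsection{Summation over the angular momenta}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By time reversal and density we may assume that $t\ge0$ and that the data are smooth and compactly supported. Let either $(p,q)=(2,2)$ and $a>4$, or $(p,q)=(1,\infty)$ and $a\ge\frac72$. Since $\la x\ra+\la y\ra\le2\la x\ra\la y\ra$, Theorem~\ref{thm:kernel} implies
\begin{equation}\label{eq:sine}
\|\la x\ra^{-a}S(t)g\|_{L^q(\R)}\les k^4\la t\ra^{-3}\|\la x\ra^ag\|_{L^p(\R)}.
\end{equation}
For $p=2$ we have used the Hilbert--Schmidt norm here.

Now let $\phi$ solve \eqref{eq:RW} with data $(\phi_0,\phi_1)$. We reduce to \eqref{eq:sine} by the usual cutoff in time. Let
\[
w(t,x)=\tfrac12\big(\phi_0(x+t)+\phi_0(x-t)\big),\qquad\eta(t)=\eta_0(kt),
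\]
where $\eta_0$ is smooth, equals $1$ near $0$, and vanishes on $[1,\infty)$. Duhamel's formula gives
\[
\phi(t)=\eta(t)w(t)+S(t)\phi_1-\int_0^tS(t-s)b(s)\,ds,\qquad b=\eta''w+2\eta'\del_tw+\eta Vw .
\]
The source $b(s)$ vanishes for $s\ge1/k$, and
\[
\|\la x\ra^ab(s)\|_p\les k^2\|\la x\ra^a\phi_0\|_p+k\|\la x\ra^a\phi_0'\|_p .
\]
The term $\eta w$ vanishes for $t\ge1$, and $\|w(t)\|_q\le\|\phi_0\|_p+\|\phi_0'\|_p$. Hence \eqref{eq:sine} yields
\begin{equation}\label{eq:mode}
\|\la x\ra^{-a}\phi(t)\|_q\les\la t\ra^{-3}\big\|\la x\ra^a\big(k^4\phi_0',\,k^5\phi_0,\,k^4\phi_1\big)\big\|_p .
\end{equation}

For $p=2$, apply \eqref{eq:mode} to the coefficients of $\psi$ in an orthonormal basis of spherical harmonics and sum the squares. This proves \eqref{eq:L2} with any weight exponent $a>4$.

For $p=1$, let $P_\ell$ be the projection onto the harmonics of degree $\ell$. Its kernel is bounded by $(2\ell+1)/4\pi$. Thus for any $s\ge0$ and any function $g$ on $\R\times S^2$,
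\begin{equation}\label{eq:proj}
\sup_{\omega\in S^2}\|\la x\ra^a(P_\ell g)(\cdot,\omega)\|_{L^1(\R)}\les k^{1-s}\|\la x\ra^a\snabla^sg\|_{L^1}.
\end{equation}
We apply \eqref{eq:mode} to $(P_\ell\psi)(\cdot,\cdot,\omega)$ for each $\omega$, and find that
\[
\|\la x\ra^{-a}\psi(t)\|_{L^\infty}\les\la t\ra^{-3}\sum_{k=1}^\infty k^{5-\sigma}\,\|\la x\ra^a(\snabla^{\sigma+1}\del_x\psi_0,\snabla^{\sigma+1}\psi_0,\snabla^\sigma\psi_1)\|_{L^1}.
\]
The series converges for $\sigma>6$. The case $a=4$, $\sigma=9$ is \eqref{eq:Linfty}.
\end{proof}

The estimates \eqref{eq:L2} and \eqref{eq:Linfty} also hold if $\snabla^j$ is read as the collection of all angular derivatives of order at most~$j$. In $L^2$ the two readings give equivalent norms. In $L^1$ one uses \eqref{eq:proj} with the even orders $s=10$ for $\psi_0,\del_x\psi_0$ and $s=8$ for $\psi_1$.

\section{The Morawetz estimate}\label{sec:mor}

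It remains to prove Proposition~\ref{prop:mor}. In this section integrals and norms are taken over $I$ unless otherwise indicated, and the implicit constants do not depend on~$c$.

Fix a smooth function $0\le\chi_0\le1$ which vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. Put $\chi=k^{-1}+(1-k^{-1})\chi_0$ and
\[
\calM_0=\int\big(|u'|^2+|zV'||u|^2\big),\qquad\calM=\calM_0+|\lambda|^2\int\chi|u|^2 .
\]

\begin{lemma}\label{lem:hardy}
For every $u\in H^1(I)$,
\begin{gather}
k\int_{-1}^1|u|^2+\|\la z\ra^{-1}u\|_2^2+X^{-1}\|u\|_\infty^2+\int\big(\chi V+|\chi''|\big)|u|^2\les\calM_0,\label{eq:H1}\\
|\lambda|^2\|u\|_2^2\les(1+m)\calM,\qquad|\lambda|\,\|\la z\ra^{-1}u\|_2\les m\,\calM^{\frac12}.\label{eq:H2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:V1} and \eqref{eq:V2} we have $\int_{-2}^2z^2|u|^2\les k^{-2}\calM_0$. Let $\zeta=z$ on $[-1,1]$, and extend $\zeta$ linearly so that $\zeta(\pm2)=0$. Integrating $(\zeta|u|^2)'$ over $[-2,2]$ gives the uncertainty principle in the form
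\[
\int_{-1}^1|u|^2\le\int_{1\le|z|\le2}|u|^2+2\int_{-2}^2|z||u||u'|\les k^{-1}\calM_0 .
\]
In particular $|u(0)|^2\les\calM_0$. The second and third terms of \eqref{eq:H1} are then bounded by applying the Hardy and Cauchy--Schwarz inequalities to $u-u(0)$. For the fourth, note that $\chi V\les k$ if $|z|\le\frac12$, that $V\les|zV'|$ if $|z|\ge\frac12$, and that $\chi''$ is bounded and supported in $[-1,1]$.

If $|\lambda|\ge k$, then \eqref{eq:H2} follows from $\chi\ge k^{-1}$. If $|\lambda|\le k$, it follows from \eqref{eq:H1}, since $\chi=1$ outside $(-1,1)$ and $|\lambda|^2/k\le|\lambda|=m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mor}]
Write $f=(H-\lambda^2)u$ and $g_\pm=\calB_\pm u$, and let $D$ denote the right-hand side of the asserted estimate. By Lemma~\ref{lem:hardy} and $m\le k$, it suffices to show that $\calM\les D^2$.

Let $h=1-\delta\chi$ with a small constant $\delta\in(0,1)$, and consider the current
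\[
Q=z\big(|u'|^2+(\alpha^2-V)|u|^2\big)+h\Re(\bar uu')-\tfrac12h'|u|^2-2\alpha X\Im(\bar uu').
\]
We have $u''=(V-\alpha^2)u-\tilde f$ with $\tilde f=f+(\lambda^2-\alpha^2)u$. Since $-zV'=|zV'|$, differentiation gives
\begin{equation}\label{eq:Q}
\begin{aligned}
Q'={}&(1+h)|u'|^2+\Big(|zV'|+\delta\chi(\alpha^2-V)+\frac\delta2\chi''\Big)|u|^2\\
&-\Re\big((2z\bar u'+h\bar u)\tilde f\,\big)+2\alpha X\Im(\bar u\tilde f\,).
\end{aligned}
\end{equation}
By \eqref{eq:H1} we can fix $\delta$, independently of all parameters, so that the integral of the first line is at least $\frac12\calM_0+\delta\alpha^2\int\chi|u|^2\gtrsim\calM$.

As $|\lambda|X\ge1$, the second line of \eqref{eq:Q} is $\les|\tilde f|\,(|z||u'|+|\lambda|X|u|)$. By \eqref{eq:H2} and \eqref{eq:X}, the contribution of $f$ to its integral is
\[
\les\|\la z\ra f\|_2\big(\|u'\|_2+X|\lambda|\|\la z\ra^{-1}u\|_2\big)\les Xm\,\|\la z\ra f\|_2\,\calM^{\frac12}\les D\calM^{\frac12}.
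\]
Since $|\lambda^2-\alpha^2|\le2|\beta||\lambda|$, the contribution of $\tilde f-f$ is
\[
\les|\beta|X\int\big(|u'|^2+|\lambda|^2|u|^2\big)\les|\beta|X(1+m)\calM\les c\,\calM .
\]

We turn to the boundary terms. At $z=\pm X$ we have $h'=0$ and
\[
w_\pm:=\pm u'-i\alpha u=(n_\pm-\beta)u+g_\pm .
\]
Completing the square and using the second bound in \eqref{eq:n}, we find that
\begin{align*}
\pm Q(\pm X)&=X|w_\pm|^2-XV|u|^2+h\Re(\bar uw_\pm)\\
&\le3X\big(\beta^2|u|^2+|g_\pm|^2\big)+|\beta||u|^2+|g_\pm||u| .
\end{align*}
Here $|u(\pm X)|^2\les X\calM$ by \eqref{eq:H1}, and $|\beta|X\les c$ by \eqref{eq:X}. The last line is therefore $\les c\calM+D^2+D\calM^{1/2}$.

Integrating \eqref{eq:Q} over $I$ now gives
\[
\calM\les c\,\calM+D^2+D\calM^{\frac12}.
\]
For $c$ small enough this implies $\calM\les D^2$.
\end{proof}

\end{document}
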